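\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inf}{\mathbf{Inf}}
\newcommand{\bsa}{\mathbf{BSA}}
\newcommand{\as}{\mathbf{AS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title[Boolean surface area of PTFs of arbitrary degree]{The Boolean surface area of polynomial threshold functions of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

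\begin{abstract}
The Boolean surface area of $f:\{-1,1\}^n\to\{-1,1\}$ is $\bsa[f]=\E\sqrt{s_f}$, where $s_f$ is the pointwise sensitivity. For a polynomial threshold function (PTF) of degree $d$, Chang, Slote, Tseng, Volberg, and Zhang bounded it by a power of $\log n$ whose exponent is of order $d^2$. We prove that, for all $n$ and $d$,
\[
\bsa[f]\le Cd^4\sqrt{\log(en)}
\]
with an absolute constant $C$. The dependence on the dimension is optimal, and the dependence on the degree is polynomial. The dimension may be replaced by the average sensitivity. We also prove the tail bound $\bP[s_f\ge m]\le Cd^2/\sqrt m$, which gives the second estimate $\bsa[f]\le Cd^2\log(en)$. The proof covers the boundary locally by thin slabs, and applies the Gotsman--Linial theorem to a noise that moves along each slab.
\end{abstract}

\maketitle

\section{Introduction}

We determine the largest Boolean surface area of a polynomial threshold function up to a factor that is polynomial in the degree and independent of the dimension.

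\subsection*{Boolean surface area}
For $x\in\{-1,1\}^n$ and $B\subseteq[n]$, let $x^{\oplus B}$ be $x$ with the coordinates in $B$ negated. The \emph{sensitivity} of $f:\{-1,1\}^n\to\{-1,1\}$ at $x$ is
\[
s_f(x)=\#\{i: f(x)\ne f(x^{\oplus i})\}.
\]
With $x$ uniform, the \emph{average sensitivity} and the \emph{Boolean surface area} are
\[
\as[f]=\E\, s_f(x),\qquad \bsa[f]=\E\sqrt{s_f(x)}.
\]
The latter is the boundary term in Talagrand's isoperimetric inequality \cite{T}, and is the discrete counterpart of Gaussian surface area \cite{KOS}.

\subsection*{The Boolean surface area of PTFs}
A \emph{degree-$d$ PTF} is a function $f=\sgn(p)$, where $p$ is a real multilinear polynomial of degree at most $d$ and $\sgn(0)=1$. For $d=1$, Klivans, O'Donnell, and Servedio \cite{KOS} showed that the largest value of $\bsa[f]$ is $\Theta(\sqrt{\log n})$. In Gaussian space, Kane \cite{Kgauss} showed that the surface area is $O(d)$.

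On the cube, Kane's estimate for the average sensitivity \cite{K} was recently sharpened by OpenAI \cite{GL} to the bound $\as[f]\le 8d\sqrt n$, of the order conjectured by Gotsman and Linial. By Jensen's inequality, this gives
\begin{equation}\label{jensen}
\bsa[f]\le\sqrt{8d}\,n^{1/4}.
\end{equation}
The work closest to ours is that of Chang, Slote, Tseng, Volberg, and Zhang \cite{CSTVZ}. From the restriction lemma of Kabanets, Kane, and Lu \cite{KKL} they derived
\begin{equation}\label{old}
\bsa[f]\le 32(\log(en))^{2K_d+1},\qquad
\bP[s_f\ge m]\le \frac{C(\log m)^{K_d}}{\sqrt m},
\end{equation}
where $K_d$ is of order $d^2$. They also proved $\bsa[f]\le\exp(Cd\sqrt{\log(ed)\log n})$. Once $d$ exceeds a constant multiple of $\sqrt{\log n}$, neither of their surface area bounds improves on \eqref{jensen}. They left open both the correct power of $\log n$ and the dependence on $d$.

Our main result gives the optimal power of $\log n$ together with a constant polynomial in $d$.

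\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n,d\ge1$, every degree-$d$ PTF $f:\{-1,1\}^n\to\{-1,1\}$ satisfies
\[
\bsa[f]\le C\min\Bigl\{d^4\sqrt{\log(en)},\ d^2\log(en)\Bigr\}.
\]
The same holds with $\log(e+\as[f])$ in place of $\log(en)$.
\end{theorem}

In particular, PTFs of polylogarithmic degree have polylogarithmic surface area, and the theorem improves on \eqref{jensen} for all $d\le cn^{1/6}(\log n)^{-2/3}$. The bound $d^2\log(en)$ comes from a tail estimate with no logarithmic loss.

\begin{theorem}\label{thm:tail}
Every degree-$d$ PTF satisfies $\bP[s_f\ge m]\le Cd^2/\sqrt m$ for all $m\ge1$.
\end{theorem}

Majority on $2m-1$ variables shows that the order in $m$ is optimal. Integrating the tail gives the other moments. This makes the constant in \cite[Corollary 1.3]{CSTVZ} polynomial in $d$, and removes the logarithms from the estimates of Tseng and Volberg \cite{TV} at these exponents.

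\begin{corollary}
For every degree-$d$ PTF, $\E s_f^\alpha\le C_\alpha d^{4\alpha}$ if $0<\alpha<1/2$, and $\E s_f^\alpha\le C_\alpha d^2n^{\alpha-1/2}$ if $\alpha>1/2$.
\end{corollary}

We do not determine the best power of $d$. The factor $d^4$ in Theorem~\ref{thm:main} cannot be replaced by $o(d)$ (Proposition~\ref{prop:lower}). We expect that $Cd\sqrt{\log(en)}$ is a valid bound, but we have not proved this.

\medskip

Here is the idea of the proof. The surface area is comparable to the sum of $\sqrt m\,\bP[m\le s_f<2m]$ over about $\log n$ dyadic scales $m$. A tail estimate treats each scale separately, so it cannot give less than $\log n$. To obtain $\sqrt{\log n}$ we need orthogonality between the scales. Suppose that the part of the boundary under consideration lies in a thin slab with unit normal $w$. Swapping coordinates of nearly equal weight hardly changes $\ip wx$. We apply noise stability to such swaps, and find that the contribution of scale $m$ is controlled by the weights of rank about $m$. The resulting bounds are square summable in $m$. We then show that, after a random restriction, the boundary is covered by slabs defined by derivatives of $p$.

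The one deep input is the theorem of \cite{GL}. The passage from tails to surface area, and the comparison of $s_f$ with the sensitivity of a random restriction, follow \cite{CSTVZ}. Other borrowed ideas are credited where they appear.

\medskip

Section~\ref{sec:noise} shows that the values of a polynomial are stable under noise. Section~\ref{sec:match} introduces the swaps, and proves Theorem~\ref{thm:tail} and the estimate in a slab. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, with one concentration lemma deferred to Appendix~\ref{app}. Section~\ref{sec:lower} gives the lower bound.

Throughout, $C,c$ and the constants implicit in $\lesssim,\gtrsim,\asymp,O(\cdot)$ are absolute. A \emph{$\delta$-random} subset contains each element independently with probability $\delta$. Polynomials may take values in a Euclidean space, whose norm is $|\cdot|$. We write $\partial_i$ for the partial derivative of a multilinear polynomial and $\Inf_i[p]=\E|\partial_ip|^2$, so that $\sum_i\Inf_i[p]\le d\,\E|p|^2$. By adding a small positive constant, we always assume that the polynomial $p$ representing $f$ has no zeros on the cube.

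\section{Noise stability of the values of a polynomial}\label{sec:noise}

We use the Gotsman--Linial theorem in the following form.

\begin{theorem}[OpenAI {\cite[Section 6.1]{GL}}]\label{thm:GL}
Let $f$ be a degree-$d$ PTF and let $B\subseteq[n]$ be $\delta$-random. Then $\bP[f(x)\ne f(x^{\oplus B})]\le 8\sqrt2\,d\sqrt\delta$.
\end{theorem}

It is stated there for $\delta\le1/2$, and is trivial for larger $\delta$. It extends at once to bounded rational functions (see \cite{G} for a direct approach to these) and to directions of vectors.

\begin{lemma}\label{lem:level}
Let $x'=x^{\oplus B}$, where $B$ is $\delta$-random.
\begin{enumerate}[(a)]
\item Suppose that $F$ takes values in an interval of length $2$, and that each set $\{F\ge t\}$ has the form $\{q\ge0\}$ with $\deg q\le2d$. Then $\E|F(x)-F(x')|\lesssim d\sqrt\delta$.
\item If $v$ is a vector-valued polynomial of degree at most $d$ with no zeros on the cube, and $u=v/|v|$, then $\E|u(x)-u(x')|\lesssim d\sqrt\delta$.
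\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Theorem~\ref{thm:GL} to each set $\{F\ge t\}$ and integrate in $t$. For (b), the distance is at most the angle between $v(x)$ and $v(x')$. This angle equals $\pi\,\bP_g[\sgn\ip g{v(x)}\ne\sgn\ip g{v(x')}]$ for a standard Gaussian vector $g$. Apply Theorem~\ref{thm:GL} for each $g$.
\end{proof}

We also need the magnitude of $v$ to be stable. Estimates of this kind, with worse dependence on $d$ and additional losses, appear in Kane's study of the parameter $\alpha(p)$ \cite{K} and in \cite{KKL}. We use a doubling argument instead.

\begin{prop}\label{prop:stable}
Let $v$ be a vector-valued polynomial of degree at most $d$ with no zeros on the cube, and let $B$ be $\delta$-random. Then
\[
\E\min\Bigl\{1,\frac{|v(x^{\oplus B})-v(x)|^2}{|v(x)|^2}\Bigr\}\lesssim d^2\sqrt\delta .
\]
\end{prop}

\begin{proof}
Put
\[
W=|v|^2,\qquad t(x,y)=\frac{W(y)-W(x)}{W(y)+W(x)},\qquad \Phi(\delta)=\E\,t(x,x^{\oplus B})^2 .
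\]
With $r=|v(y)|/|v(x)|$ and $u=v/|v|$, we have $|v(y)-v(x)|/|v(x)|\le|r-1|+|u(y)-u(x)|$ and $\min\{1,|r-1|\}\lesssim|t(x,y)|$. By Lemma~\ref{lem:level}(b), it therefore suffices to prove $\Phi(\delta)\lesssim d^2\sqrt\delta$.

Let $k=32d+1$ and suppose that $k\delta\le1/2$. Choose disjoint sets $B_1,\dots,B_k$ by placing each coordinate, independently, in $B_j$ with probability $\delta$ for each $j$. Write $B_S=\bigcup_{j\in S}B_j$. For $j\in T\subseteq[k]$ define
\[
\mu_j^T(x)=\frac{\sum_{S\subseteq T}(2\cdot\one_{j\in S}-1)W(x^{\oplus B_S})}{\sum_{S\subseteq T}W(x^{\oplus B_S})}\in(-1,1).
\]
Let $l\notin T$, and condition on the blocks indexed by $T$ and on the coordinates of $x$ in them. Then $B_l$ is a $\delta'$-random subset of the other coordinates with $\delta'\le2\delta$. So Lemma~\ref{lem:level}(a) gives
\begin{equation}\label{mu-stable}
\E|\mu_j^T(x)-\mu_j^T(x^{\oplus B_l})|\lesssim d\sqrt\delta .
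\end{equation}

Set $a=\mu_1^{\{1\}}(x)=t(x,x^{\oplus B_1})$ and $b=\mu_2^{\{2\}}(x)=t(x,x^{\oplus B_2})$. Then $t(x^{\oplus B_1},x^{\oplus B_2})=(b-a)/(1-ab)$, and $B_1\cup B_2$ is $2\delta$-random. Since $(1-ab)^{-2}\ge1+2ab$,
\[
\Phi(2\delta)\ge\E\bigl[a^2+b^2-4a^2b^2-2ab+2a^3b+2ab^3\bigr].
\]
Replacing $x$ by $x^{\oplus B_1}$ negates $a$. By \eqref{mu-stable}, it changes $b$ by $O(d\sqrt\delta)$ in $L^1$. Hence each of the last three terms has expectation $O(d\sqrt\delta)$, and
\begin{equation}\label{double}
\Phi(2\delta)\ge2\Phi(\delta)-4\E a^2b^2-Cd\sqrt\delta .
\end{equation}

To bound $\E a^2b^2$, let $\mu_j=\mu_j^{[k]}(x)$. The number $\mu_j^{T\cup\{l\}}(x)$ is a convex combination of $\mu_j^T(x)$ and $\mu_j^T(x^{\oplus B_l})$. Adding the blocks one at a time and using \eqref{mu-stable}, we get
\begin{equation}\label{mu-close}
\E|\mu_1-a|+\E|\mu_2-b|\lesssim kd\sqrt\delta .
\end{equation}
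Fix $x$ and the blocks. For $y\in\{-1,1\}^k$ let $q(y)=v(x^{\oplus B_S})$, where $S=\{j:y_j=-1\}$. This is a polynomial of degree at most $d$ in $y$, and $\mu_j=-\E_y[y_j|q|^2]/\E_y|q|^2$. By Cauchy--Schwarz, $\mu_j^2\le4\Inf_j[q]/\E_y|q|^2$, so $\sum_j\mu_j^2\le4d$. The blocks are exchangeable, and hence
\[
\E\mu_1^2\mu_2^2\le\frac{4d}{k-1}\E\mu_1^2=\frac18\E\mu_1^2 .
\]
By \eqref{mu-close}, $\E a^2b^2\le\Phi(\delta)/8+Cd^2\sqrt\delta$. Thus \eqref{double} gives $\Phi(2\delta)\ge\frac32\Phi(\delta)-Cd^2\sqrt\delta$, that is,
\[
\frac{\Phi(\delta)}{\sqrt\delta}\le\frac{2\sqrt2}3\cdot\frac{\Phi(2\delta)}{\sqrt{2\delta}}+Cd^2 .
\]
When $k\delta>1/2$, we have trivially $\Phi(\delta)/\sqrt\delta\le\sqrt{2k}$. Since $2\sqrt2<3$, iteration finishes the proof.
\end{proof}

\section{The random matching idea}\label{sec:match}

For $M\ge e$, put
\[
S_M[f](x)=\sqrt{\min\{s_f(x),M\}},\qquad L=\log M .
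\]
For $0<\eps\le1$, an \emph{$\eps$-slab with offset $\theta$} is a set
\[
\Sigma=\{x:|\ip wx-\theta|\le\eps\},\qquad |w|=1,\quad\max_i|w_i|\le\eps .
\]
In this section we prove Theorem~\ref{thm:tail} and the following estimate. No relation between $f$ and the slab is assumed.

\begin{prop}\label{prop:slab}
If $f$ is a degree-$d$ PTF and $\Sigma$ is an $\eps$-slab with offset $\theta$, then
\[
\E\bigl[S_M[f]\,\one_\Sigma\bigr]\lesssim\frac{d^2(\sqrt L+\eps L)}{1+\theta^2}.
\]
\end{prop}

\subsection{Sorting the points by scale}
Let $f=\sgn(p)$, and define
\[
\Delta_i(x)=p(x^{\oplus i})-p(x),\qquad N_x(\lambda)=\#\{i:|\Delta_i(x)|\ge\lambda|p(x)|\}.
\]
Then $s_f(x)\le N_x(1)$. For $\lambda\in\{1,4^{-1},4^{-2},\dots\}$ and $m\in\{1,2,4,\dots\}$, let
\[
X_{\lambda,m}=\bigl\{x: N_x(\lambda)\ge m,\ \ N_x(4^{-j}\lambda)<2m\cdot4^{8j}\text{ for all integers }j\ge0\bigr\}.
\]
If $s_f(x)\ge1$, choose $\lambda$ to maximize $\lambda^8N_x(\lambda)$, and choose $m$ with $m\le N_x(\lambda)<2m$. For this choice,
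\begin{equation}\label{cover}
x\in X_{\lambda,m}\qquad\text{and}\qquad s_f(x)<2\lambda^8m .
\end{equation}

\subsection{Swaps that preserve a slab}
After negating and permuting coordinates, assume that $w_1\ge w_2\ge\dots\ge0$. Fix $m$. Set aside the first $\lfloor m/2\rfloor$ coordinates, and divide the rest into consecutive \emph{windows} $I_1,I_2,\dots$ of sizes $|I_j|=C_0mj$. Here $C_0$ is a large even constant. We complete the last window with dummy variables of weight zero. Let $\omega_j$ be the largest weight in $I_j$, with $\omega_j=0$ after the last window, and put
\[
\gamma_m^2=m\sum_j\omega_j^2 .
\]
The first index of $I_j$ is at least $r=\lceil mj^2/2\rceil$, so $mj^2\omega_j^2\le4\sum_{r/2<i\le r}w_i^2$. For fixed $j$, these ranges of $i$ have bounded overlap as $m$ runs through the powers of two. Therefore
\begin{equation}\label{gamma}
\sum_m\gamma_m^2\lesssim\sum_j j^{-2}\lesssim1 .
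\end{equation}
This is the orthogonality between scales.

Choose a uniformly random perfect matching in each window, independently. Call their union $\pi$, and write $\pi(i)$ for the partner of $i$.

\begin{lemma}\label{lem:omega}
There is a set $\Omega=\Omega(\pi)\subseteq\{-1,1\}^n$ with the following properties.
\begin{enumerate}[(a)]
\item It is invariant under swapping the two coordinates of any pair of $\pi$.
\item For each $x\in\Sigma$, with probability at least $9/10$ over $\pi$, it contains $x$ and all neighbors of $x$.
\item For every $\pi$, we have $\bP[\Omega]\lesssim(\eps+\gamma_m)/(1+\theta^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in I_j$, let $u_i$ be $w_i$ minus the average weight in $I_j$, and put $\hat w_i=w_i+u_{\pi(i)}$. Outside the windows put $\hat w_i=w_i$. Then $\hat w_i=\hat w_{\pi(i)}$, and
\[
|\hat w-w|^2=\sum_iu_i^2\le C_0m\sum_jj(\omega_j^2-\omega_{j+1}^2)=C_0\gamma_m^2 .
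\]
Fix $x$. We have $\ip{\hat w-w}x=\sum_jY_j$, where the variables $Y_j=\sum_{i\in I_j}u_ix_{\pi(i)}$ are independent. Since $u$ sums to zero on $I_j$,
\[
|\E_\pi Y_j|=\frac{|\sum_{i\in I_j}u_ix_i|}{|I_j|-1}\le2(\omega_j-\omega_{j+1}).
\]
For distinct $i,l\in I_j$ we have $\E_\pi[x_{\pi(i)}x_{\pi(l)}]=\bar x^2+O(1/|I_j|)$, where $\bar x$ is the average of $x$ on $I_j$. Hence $\E_\pi Y_j^2\lesssim\sum_{i\in I_j}u_i^2$. Altogether,
\[
\E_\pi\ip{\hat w-w}x^2\lesssim\omega_1^2+\sum_iu_i^2\lesssim\gamma_m^2 .
\]

Let $\Omega=\{y:|\ip{\hat w}y-\theta|\le C_1(\eps+\gamma_m)\}$ with $C_1$ large. Then (a) is clear. Part (b) follows from Markov's inequality and $\max_i|\hat w_i|\lesssim\eps+\gamma_m$.

For (c), recall the nonuniform Berry--Esseen theorem (see \cite{CS}): if $|a|=1$, the distribution function of $\ip ay$ at $t$ differs from the standard Gaussian one by $O(\max_i|a_i|/(1+|t|)^3)$. Since $\eps+\gamma_m\lesssim1$, this proves (c) when $|\hat w-w|\le1/2$. Otherwise $\gamma_m\asymp1$ and $|\hat w|\lesssim1$, and (c) follows from Chebyshev's inequality.
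\end{proof}

\subsection{The estimate at one scale}

\begin{lemma}\label{lem:scale}
For all $\lambda$ and $m$,
\[
\bP[X_{\lambda,m}]\lesssim\frac{d^2}{\lambda^3\sqrt m},\qquad
\bP[X_{\lambda,m}\cap\Sigma]\lesssim\frac{d^2}{\lambda^3\sqrt m}\cdot\frac{\eps+\gamma_m+1/m}{1+\theta^2}.
\]
\end{lemma}

\begin{proof}
We prove the two bounds together. For the first, use the same windows and let both $\Sigma$ and $\Omega$ be the whole cube.

Call $i$ \emph{large} at $x$ if $|\Delta_i(x)|\ge\lambda|p(x)|$. Call a pair $Q=\{i,i'\}$ of $\pi$ \emph{useful} at $x$ if
\[
x_i=x_{i'},\qquad i\text{ is large at }x,\qquad|\Delta_{i'}(x)|<\lambda|p(x)|/4 .
\]
Let $G(x)$ be the number of useful pairs. Let $\chi(x)$ be the indicator that $x\in X_{\lambda,m}$ and that $\Omega$ contains $x$ and its neighbors. We will show that, for every $\pi$,
\begin{equation}\label{useful}
\E[\chi G]\lesssim\lambda^{-3}d^2\sqrt m\;\bP[\Omega].
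\end{equation}

Let us first see why this suffices. Call $x$ \emph{balanced} if each sign occupies at least a quarter of every window. By Hoeffding's inequality, the unbalanced points have measure at most $\sum_j2e^{-C_0mj/8}\le e^{-m}$. Their intersection with a slab has measure at most $e^{-m/2}\bP[\Sigma]^{1/2}\lesssim e^{-m/2}/(1+\theta^2)$. So they can be discarded in both bounds.

Now let $x\in X_{\lambda,m}\cap\Sigma$ be balanced. At least $m/2$ large coordinates lie in windows. Since $N_x(\lambda/4)<2\cdot4^8m$ and $C_0$ is large, each of them belongs to a useful pair with probability at least $1/5$. By Lemma~\ref{lem:omega}(b),
\[
\E_\pi[\chi(x)G(x)]\ge\frac m2\Bigl(\frac15-\frac1{10}\Bigr)=\frac m{20}.
\]
Thus \eqref{useful} and Lemma~\ref{lem:omega}(c) imply the lemma.

\smallskip
\emph{Step 1: the swap noise.}
Fix $\pi$, put $\delta=1/(8m)$, and let $B$ be a $\delta$-random set of pairs of $\pi$. Write $y^B$ for the result of swapping these pairs in $y$. For a vector-valued polynomial $v$ of degree at most $5d$ with no zeros on the cube, put
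\[
U_v(y)=\E_B\min\bigl\{1,|v(y^B)-v(y)|^2/|v(y)|^2\bigr\}.
\]
For fixed $y$, the map $T\mapsto v(y^T)$ is a polynomial of degree at most $5d$ in the indicators of the pairs in $T$. Moreover, $y\mapsto y^T$ preserves the uniform measure and $\Omega$, and $(y^T)^B=y^{T\triangle B}$. Applying Proposition~\ref{prop:stable} on the cube of all $T$, and averaging over $y$, gives
\begin{equation}\label{tangent}
\E[\one_\Omega U_v]\lesssim d^2m^{-1/2}\,\bP[\Omega].
\end{equation}

Put $\eta=1/100$. Let $Q=\{i,i'\}$ be useful at $x$, and write $\Delta=|\Delta_i(x)|$. Call $Q$ \emph{persistent} at $x$ if, with probability at least $1-2\eta\lambda$ over $B$, both of the following hold:
\begin{gather}
|p(x^B)-p(x)|\le\eta\Delta,\label{pers1}\\
|\Delta_l(x^B)-\Delta_l(x)|\le\eta\Delta\quad\text{for }l=i,i'.\label{pers2}
\end{gather}

\emph{Step 2: persistent pairs.}
For any point $y$, let $\varphi_y(B)$ be $p(y^B)/p(y)-1$ truncated to $[-2,2]$, and put
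\[
c_Q(y)=\E_B\bigl[\varphi_y(B\cup\{Q\})-\varphi_y(B\setminus\{Q\})\bigr].
\]
Bessel's inequality for the orthogonal functions $\one_{Q\in B}-\delta$ gives
\begin{equation}\label{bessel}
\delta(1-\delta)\sum_Qc_Q(y)^2\le\E_B\varphi_y(B)^2\le4U_p(y).
\end{equation}

Suppose that $Q$ is persistent at $x$. Since $x_i=x_{i'}$, swapping $Q$ fixes $x^B$ and exchanges $(x^B)^{\oplus i}$ with $(x^B)^{\oplus i'}$. Let $y$ be whichever of $x^{\oplus i},x^{\oplus i'}$ has the larger value of $|p|$, and put $\xi=\Delta/|p(y)|$. As $|p(y)|\le|p(x)|+\Delta\le2\Delta/\lambda$, we have $\xi\ge\lambda/2$. Also,
\[
\varphi_y(\emptyset)=0,\qquad\varphi_y(\{Q\})\le-\tfrac34\xi .
\]
When \eqref{pers1} and \eqref{pers2} hold, $\varphi_y(B\setminus\{Q\})$ and $\varphi_y(B\cup\{Q\})$ are within $2\eta\xi$ of these two values. Hence
\[
c_Q(y)\le-(1-2\eta)\bigl(\tfrac34-4\eta\bigr)\xi+8\eta\lambda\le-\lambda/4 .
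\]
If $\chi(x)=1$ then $y\in\Omega$, and each $(y,Q)$ arises from at most two points $x$. By \eqref{bessel}, the persistent pairs contribute $O(\lambda^{-2}m\,\E[\one_\Omega U_p])$ to $\E[\chi G]$. By \eqref{tangent}, this is within the bound \eqref{useful}.

\smallskip
\emph{Step 3: the other useful pairs.}
Fix $x\in X_{\lambda,m}$. If a useful pair is not persistent, then \eqref{pers1} or \eqref{pers2} fails with probability greater than $\eta\lambda$. In the first case $U_p(x)\ge(\eta\lambda)^3$. Since $G(x)<2m$, there are $O(m\lambda^{-3}U_p(x))$ such pairs.

For the second case, let $\beta_Q$ be the probability that \eqref{pers2} fails. Take another, independent, $\delta$-random set $A$ of pairs, and consider the polynomial
\[
v_A=\bigl(\lambda^5p^5,\ (\Delta_l^5)_{l\in\bigcup A}\bigr).
\]
For $Q$ useful at $x$, let $\mathcal A_Q$ be the event that $Q\in A$, that no other pair of $A$ contains a large coordinate, and that $|v_A(x)|\le C_2\Delta^5$. These events are disjoint. Given $Q\in A$, the second requirement fails with probability at most $2m\delta=1/4$. The coordinates outside $Q$ that are not large contribute to $|v_A(x)|^2$, in expectation, at most
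\[
\delta\sum_{j\ge1}2m\cdot4^{8j}\bigl(4^{1-j}\lambda|p(x)|\bigr)^{10}\lesssim\Delta^{10}.
\]
So $\bP[\mathcal A_Q]\ge\delta/2$ if $C_2$ is large.

Since $|a^5-b^5|\ge|a-b|^5/16$ for real $a,b$, a failure of \eqref{pers2} on $\mathcal A_Q$ forces $|v_A(x^B)-v_A(x)|\gtrsim|v_A(x)|$. By disjointness,
\[
\delta\sum_{Q\text{ useful}}\beta_Q\lesssim\E_AU_{v_A}(x).
\]
Thus there are $O(m\lambda^{-1}\E_AU_{v_A}(x))$ useful pairs with $\beta_Q>\eta\lambda$. We multiply the two counts by $\chi\le\one_\Omega$, average over $x$, and apply \eqref{tangent} to $p$ and to each $v_A$. This proves \eqref{useful}.
\end{proof}

\subsection{Summing over the scales}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
By \eqref{cover} and Lemma~\ref{lem:scale}, for $t\ge1$,
\[
\bP[s_f\ge t]\lesssim\sum_\lambda\ \sum_{m>t/(2\lambda^8)}\frac{d^2}{\lambda^3\sqrt m}\lesssim\frac{d^2}{\sqrt t}\sum_\lambda\lambda\lesssim\frac{d^2}{\sqrt t}.\qedhere
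\]
\end{proof}

Integrating the tail, we obtain
\begin{equation}\label{first}
\E S_M[f]=\int_0^M\bP[s_f>t]\,\frac{dt}{2\sqrt t}\lesssim d^2\log M\qquad(M\ge e).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:slab}]
By \eqref{cover} and Lemma~\ref{lem:scale},
\[
\E\bigl[S_M[f]\one_\Sigma\bigr]\lesssim\frac{d^2}{1+\theta^2}\sum_\lambda\lambda\sum_m\min\Bigl\{1,\sqrt{\frac M{\lambda^8m}}\Bigr\}\Bigl(\eps+\gamma_m+\frac1m\Bigr).
\]
For fixed $\lambda$, the sum of the minima over dyadic $m$ is $O(L+\log(1/\lambda))$, and so is the sum of their squares. By \eqref{gamma} and Cauchy--Schwarz, the inner sum is $O((1+\log(1/\lambda))(\eps L+\sqrt L))$. It remains to sum over $\lambda$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We prove the following truncated estimate.

\begin{theorem}\label{thm:trunc}
Every degree-$d$ PTF satisfies $\E S_M[f]\lesssim d^4\sqrt{\log M}$ for all $M\ge e$.
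\end{theorem}

By \eqref{first}, we may assume that $L=\log M\ge C_3d^4$, where $C_3$ is as large as needed. Set
\[
K=e^2L^d,\qquad\eps=K^{-1},\qquad\kappa=K^{-10},\qquad\zeta=\kappa^{6d^2},\qquad\tau=\kappa^{20d^2},
\]
\[
m_0=4\kappa^{-2d},\qquad\delta_k=\kappa^{2(d-k)+1}\quad(1\le k\le d).
\]
These parameters are exponential in a power of $d$. This is harmless, since only their logarithms will enter the final bound, through \eqref{first}. Call $p$ \emph{regular} if $\sum_i\Inf_i[p]^2\le\tau(\E p^2)^2$.

\subsection{The regular case}

\begin{prop}\label{prop:regular}
If $p$ is regular and $f=\sgn(p)$, then $\E[S_M[f]\,\one_{s_f>m_0}]\lesssim d^4\sqrt L$.
\end{prop}

Normalize $\E p^2=1$. Let $V_r=(\partial_Sp)_{|S|=r}$ be the vector of all derivatives of order $r$, so that $V_{d+1}=0$, and put $a_r=|V_r(x)|$. We classify points by the relative sizes of these derivatives, an idea familiar from the Gaussian setting \cite{OST}. The \emph{type} of $x$ is the least $k\in\{0,\dots,d\}$ that maximizes $a_k^2\prod_{j=1}^k(\kappa\delta_j)$.

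Each sensitive coordinate has $|\partial_ip(x)|\ge|p(x)|/2$. Hence $s_f(x)>m_0$ implies $\kappa\delta_1a_1^2>a_0^2$, so the type is at least $1$. If $x$ has type $k\ge1$ and $\delta=\delta_k$, then
\begin{equation}\label{type}
a_{k-1}^2\le\kappa\delta a_k^2,\qquad a_r^2\le(\kappa/\delta)^{r-k}a_k^2\quad(r\ge k),\qquad a_k^2\ge\kappa^{d(d+1)}\max_ra_r^2 .
\end{equation}

Fix $k\ge1$ and $\delta=\delta_k$. Let $J\subseteq[n]$ be $\delta$-random, and let $\rho$ be the restriction that leaves $J$ free and agrees with $x$ elsewhere. Write $E_J$ and $\var_J$ for the mean and variance over the free coordinates, with $\rho$ fixed. For a vector $V$, the variance is $E_J|V-E_JV|^2$. Let $R_r$ be the part of the restriction of $V_r$ that has degree at least two. The next lemma is a consequence of hypercontractivity, and is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:typical}
Outside an event $\mathcal E$ of probability $O(d/M)$ over $(x,J)$, the following hold for all $0\le r\le d$.
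\begin{enumerate}[(a)]
\item $|V_r(x)-\E V_r|^2\le K\var V_r$, \ $|V_r(x)-E_JV_r|^2\le K\var_JV_r$, \ and $|R_r(x)|^2\le KE_J|R_r|^2$.
\item $\bigl|\sum_{i\in J}|E_J\partial_iV_r|^2-\delta(r+1)|E_JV_{r+1}|^2\bigr|\le\zeta$.
\item $\bigl|\sum_{i\in J}\var_J(\partial_iV_r)-\delta(r+1)\var_JV_{r+1}\bigr|\le\zeta$.
\item $\max_i|E_J\partial_iV_r|^2\le\zeta$.
\end{enumerate}
\end{lemma}

Write the restriction of $V_{k-1}$ as $b+\sum_{i\in J}A_ix_i+R$, where $A_i=E_J\partial_iV_{k-1}$ and $R=R_{k-1}$. Let $g$ be an independent standard Gaussian vector, and define
\[
h=\sqrt{\delta k}\,|E_JV_k|,\qquad\alpha=(\ip g{A_i})_{i\in J},\qquad w=\frac\alpha{|\alpha|},\qquad\theta=-\frac{\ip gb}{|\alpha|}.
\]
These depend only on $(\rho,g)$. On the subcube given by $\rho$,
\begin{equation}\label{affine}
\ip g{V_{k-1}}=|\alpha|\bigl(\ip w{x_J}-\theta\bigr)+\ip gR .
\end{equation}
Let $C_4$ be a large constant, chosen before $C_3$. Call $(\rho,g)$ \emph{flat} if
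\begin{gather*}
0<h/C_4\le|\alpha|\le C_4h,\qquad\max_i|w_i|\le\eps,\qquad|\theta|\le K^{3/4},\\
E_J\ip gR^2\le\eps^2|\alpha|^2,\qquad\var_JV_k\le\eps^2|E_JV_k|^2 .
\end{gather*}
A flat pair defines the $\eps$-slab $\Sigma=\{y\in\{-1,1\}^J:|\ip wy-\theta|\le\eps\}$. We show that these slabs cover the points of type $k$, and that there are few of them.

\begin{lemma}\label{lem:covering}
Suppose that $x$ has type $k$ and $(x,J)\notin\mathcal E$. With probability at least $1/2$ over $g$, the pair $(\rho,g)$ is flat and $x_J\in\Sigma$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:typical}(a) and the Poincar\'e inequality give
\[
\E|V_r|^2\le2a_r^2+3K\var V_r\le2a_r^2+3Kd\,\E|V_{r+1}|^2 .
\]
Iterating from $r=0$, we find $1\le4(3Kd)^d\max_ra_r^2$, so $\max_ra_r^2\ge\kappa^d$. By \eqref{type}, $a_k^2\ge\kappa^{3d^2}$. Hence $\zeta\le\kappa\delta a_k^2$.

Now put $u_r=E_J|V_r|^2$ and $\nu_r=\var_JV_r$. The Poincar\'e inequality on the subcube and Lemma~\ref{lem:typical}(a)--(c) give
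\[
\nu_r\le d\delta u_{r+1}+2\zeta,\qquad u_r\le2a_r^2+3K\nu_r .
\]
By \eqref{type} and downward induction from $u_{d+1}=0$, we get $u_r\le4(\kappa/\delta)^{r-k}a_k^2$ for $r\ge k$. Consequently $\nu_k\le6d\kappa a_k^2$, and Lemma~\ref{lem:typical}(a) shows that $|E_JV_k|\asymp a_k$. This gives $h>0$, the last condition in the definition of flatness, and $a_{k-1}^2+\zeta\lesssim\kappa h^2$. By parts (b)--(d) of the same lemma,
\[
\sum_{i\in J}|A_i|^2\asymp h^2,\qquad\sum_{i\in J}|A_i|^4\lesssim\kappa h^4,\qquad E_J|R|^2\le\sum_{i\in J}\var_J(\partial_iV_{k-1})\lesssim d\kappa h^2 .
\]
By part (a),
\[
\Bigl|b+\sum_{i\in J}A_ix_i\Bigr|^2\le2a_{k-1}^2+2|R(x)|^2\lesssim K^{-8}h^2,\qquad|b|^2\le2a_{k-1}^2+2K\nu_{k-1}\lesssim Kh^2 .
\]

The variable $|\alpha|^2$ is a positive semidefinite quadratic form in $g$ with trace $\sigma^2=\sum_i|A_i|^2$. Diagonalizing it gives $\E_g\exp(-|\alpha|^2/(2t\sigma^2))\le\sqrt t$, so $\bP_g[|\alpha|^2\le t\sigma^2]\le\sqrt{et}$. Together with Markov's inequality, this shows that with probability at least $1/2$,
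\begin{gather*}
|\alpha|\asymp h,\qquad\sum_i\alpha_i^4\lesssim\kappa h^4,\qquad E_J\ip gR^2\lesssim d\kappa h^2,\\
|\ip gb|\lesssim\sqrt Kh,\qquad\Bigl|\Bigl\langle g,b+\sum_{i\in J}A_ix_i\Bigr\rangle\Bigr|\lesssim K^{-4}h .
\end{gather*}
For large $K$, these imply the remaining conditions of flatness and $x_J\in\Sigma$.
\end{proof}

\begin{lemma}\label{lem:count}
We have $\E_{\rho,g}\bigl[\one_{\mathrm{flat}}/(1+\theta^2)\bigr]\lesssim d\sqrt\delta$.
\end{lemma}

\begin{proof}
Fix $g$, and define on the whole cube
\[
F=\arctan\frac{|\ip g{V_{k-1}}|}{\sqrt{\delta k}\,|V_k|},
\]
with $F=\pi/2$ where $V_k=0$. For $0<t<\pi/2$, the set $\{F\ge t\}$ equals $\{\ip g{V_{k-1}}^2\ge\delta k\tan^2(t)|V_k|^2\}$, so Lemma~\ref{lem:level}(a) applies. Given $\rho$, let $y,y'$ be independent uniform points of its subcube. After averaging over $\rho$, the point $y$ is uniform and $y'$ differs from it on an independent $(\delta/2)$-random set. Hence $\E|F(y)-F(y')|\lesssim d\sqrt\delta$.

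Now fix $\rho$ with $(\rho,g)$ flat. By the Berry--Esseen theorem, with probability at least an absolute constant $c>0$,
\[
|\ip w{y_J}-\theta|-|\theta|\in[1,2],\qquad|\ip w{y'_J}-\theta|-|\theta|\in[3,4].
\]
By Markov's inequality, outside probability $c/2$ we have $|\ip gR|\lesssim\eps|\alpha|$ and $|V_k-E_JV_k|\lesssim\eps|E_JV_k|$ at both points. When all of this holds, \eqref{affine} and $|\theta|\le K^{3/4}$ give
\[
\tan F(y)=\frac{|\alpha|}h\bigl(|\ip w{y_J}-\theta|+O(K^{-1/4})\bigr),
\]
and likewise for $y'$. The two tangents are $O(1+|\theta|)$, and they differ by at least a positive constant. Thus $\E[|F(y)-F(y')|\mid\rho]\gtrsim1/(1+\theta^2)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Let $\mathcal T_k$ be the set of points of type $k$ with $s_f>m_0$. For $x\in\mathcal T_k$, the sensitivity $s_{f_\rho}(x_J)$ is binomial with mean $\delta s_f(x)\ge4/\kappa$. With probability at least $1/2$ over $J$ it is at least half its mean, and then
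\[
S_M[f](x)\le\sqrt{2/\delta}\;S_M[f_\rho](x_J).
\]
We apply in turn Lemma~\ref{lem:covering}, Proposition~\ref{prop:slab} (to $f_\rho$, noting that $\eps L\le1$), and Lemma~\ref{lem:count}:
\begin{align*}
\E\bigl[S_M[f]\one_{\mathcal T_k}\bigr]
&\lesssim\sqrt M\,\bP[\mathcal E]+\delta^{-1/2}\,\E_{\rho,g}\Bigl[\one_{\mathrm{flat}}\,E_J\bigl(S_M[f_\rho]\one_\Sigma\bigr)\Bigr]\\
&\lesssim d+\delta^{-1/2}d^2\sqrt L\;\E_{\rho,g}\frac{\one_{\mathrm{flat}}}{1+\theta^2}\ \lesssim\ d^3\sqrt L .
\end{align*}
Summing over $1\le k\le d$ proves the proposition.
\end{proof}

\subsection{The general case}
We use a simple version of the decision tree regularity lemma of \cite{DSTW,HKM}, which plays the same role in \cite{K,CSTVZ}. We include a proof because we measure regularity against $\E p^2$ rather than the variance.

\begin{lemma}\label{lem:tree}
There is a number $D\ge m_0$ with $\log D\lesssim d^3\log L$, and a decision tree of depth at most $D$, such that the restriction of $p$ to a random leaf is regular with probability at least $1-1/M$.
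\end{lemma}

\begin{proof}
Normalize $\E p^2=1$, and put $\sigma=\tau/(32d\cdot81^d)$. Query the at most $d/\sigma$ variables whose influence exceeds $\sigma$, and let $p'$ be the resulting restriction. We use the inequality $\E q^4\le9^d(\E q^2)^2$ for $\deg q\le d$ \cite[Theorem 9.21]{OD}. With the Paley--Zygmund inequality, it shows that $\|p'\|_2^2\ge1/2$ with probability at least $9^{-d}/4$. Applied to the derivatives in the unqueried variables, it gives
\[
\E\sum_i\Inf_i[p']^2\le9^d\sum_{i:\,\Inf_i[p]\le\sigma}\Inf_i[p]^2\le9^dd\sigma .
\]
So $\sum_i\Inf_i[p']^2>\tau/4$ with probability at most $9^{-d}/8$. Hence $p'$ is regular with probability at least $9^{-d}/8$.

Repeat this step on every irregular leaf, for $\lceil8\cdot9^dL\rceil$ rounds. The probability of never reaching a regular leaf is at most $e^{-L}$, and we may take $D=\lceil8\cdot9^dL\rceil d/\sigma$.
\end{proof}

\subsection{Completing the proof}

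\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
Let $f'$ be the restriction of $f$ to the leaf containing $x$, so that $s_f(x)\le D+s_{f'}(x)$. If $s_f(x)>2D$, then $s_{f'}(x)>m_0$ and $s_f(x)\le2s_{f'}(x)$. The irregular leaves contribute at most $\sqrt M/M\le1$ to $\E S_M[f]$. By Proposition~\ref{prop:regular} and \eqref{first},
\[
\E S_M[f]\le\E S_{2D}[f]+Cd^4\sqrt L+1\lesssim d^5\log L+d^4\sqrt L .
\]
Since $d\le L^{1/4}$, we have $d\log L\lesssim\sqrt L$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pointwise, $\sqrt{s_f}\le S_M[f]+s_f/\sqrt M$. For $M=(e+\as[f])^2$ this gives $\bsa[f]\le\E S_M[f]+1$. Now apply Theorem~\ref{thm:trunc} and \eqref{first}, and recall that $\as[f]\le n$.
\end{proof}

\section{Comparison with a lower bound}\label{sec:lower}

\begin{prop}\label{prop:lower}
There is an absolute constant $c>0$ such that, for all large $n$ and $1\le d\le n^c$, some degree-$d$ PTF on $\{-1,1\}^n$ has $\bsa[f]\ge cd\sqrt{\log n}$.
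\end{prop}

\begin{proof}
By \cite{KOS}, there is a linear threshold function $g$ on $\lfloor n/d\rfloor$ variables with $\bsa[g]\gtrsim\sqrt{\log n}$. By Theorem~\ref{thm:tail} in degree one, $\bP[s_g>M]\le1/(2d)$ for some $M\asymp d^2$ with $M\ge e$. By Theorem~\ref{thm:trunc} in degree one,
\[
\E\bigl[\sqrt{s_g}\,\one_{s_g>M}\bigr]\ge\bsa[g]-C\sqrt{\log M}\gtrsim\sqrt{\log n}
\]
if $c$ is small and $n$ is large. Let $f$ be the product of $d$ copies of $g$ on disjoint sets of variables. It is a degree-$d$ PTF, and its sensitivity is the sum of the sensitivities of the copies. Consider the $d$ disjoint events that a given copy is the only one with sensitivity above $M$. They give $\bsa[f]\ge\frac d2\,\E[\sqrt{s_g}\,\one_{s_g>M}]$.
\end{proof}

Thus the best constant $C(d)$ in the inequality $\bsa[f]\le C(d)\sqrt{\log(en)}$ satisfies $d\lesssim C(d)\lesssim d^4$. In our upper bound, a factor $d^2$ comes from Proposition~\ref{prop:stable}, a factor $d$ from Lemma~\ref{lem:count}, and a factor $d$ from the number of types.

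\appendix

\section{Concentration estimates for regular polynomials}\label{app}

We prove Lemma~\ref{lem:typical}. We use two forms of hypercontractivity \cite[Theorems 9.21 and 10.21]{OD}. A polynomial $G$ of degree at most $\ell$ on the uniform cube satisfies $\|G\|_L\le L^{\ell/2}\|G\|_2$. By Minkowski's inequality, this and the fourth moment bound used above extend to vector values. If instead the variables are independent with all atoms of probability at least $\delta$, and $G$ is a sum of functions of at most $\ell$ variables each, then
\begin{equation}\label{hyper}
\|G\|_L\le(L/\delta)^{\ell/2}\|G\|_2 .
\end{equation}
In both cases, Markov's inequality gives $\bP[|G|>e\|G\|_L]\le1/M$.

Each inequality in (a) therefore fails with probability at most $1/M$. For the second and third, we condition on $\rho$ first.

For the other parts, regard $\rho$ as a vector of independent variables $\rho_j\in\{-1,1,*\}$. Their atoms have probability at least $\delta$. Fix $r$, and let
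\[
G_i=|E_J\partial_iV_r|^2\quad\text{for (b) and (d)},\qquad G_i=\var_J(\partial_iV_r)\quad\text{for (c)}.
\]
In either case $G_i$ has degree at most $2d$ as a function of $\rho$, and does not depend on $\rho_i$. Also, $0\le G_i\le E_J|\partial_iV_r|^2$ and $\E|\partial_iV_r|^2\le2^d\,\Inf_i[p]$. By regularity,
\begin{equation}\label{Gsum}
\sum_i\|G_i\|_2^2\le\sum_i\E|\partial_iV_r|^4\le36^d\tau .
\end{equation}

Each entry of $V_{r+1}$ occurs $r+1$ times among the entries of the vectors $\partial_iV_r$, and their other entries vanish. So the difference in (b) or (c) equals
\[
H=\sum_{i=1}^n(\one_{i\in J}-\delta)G_i .
\]
In the orthogonal (Efron--Stein) decomposition, the $i$th summand is supported on sets of size at most $2d+1$ that contain $i$. Each set thus receives contributions from at most $2d+1$ summands, and \eqref{Gsum} gives $\|H\|_2^2\le(2d+1)36^d\tau$. Since $L/\delta\le\kappa^{-2d}$, inequality \eqref{hyper} yields
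\[
e\|H\|_L\le\kappa^{-3d^2}\cdot e\sqrt{(2d+1)36^d}\cdot\kappa^{10d^2}\le\zeta .
\]
So (b) and (c) each fail with probability at most $1/M$. Similarly,
\[
\E\max_iG_i^L\le\sum_i\|G_i\|_L^L\le(L/\delta)^{dL}\Bigl(\sum_i\|G_i\|_2^2\Bigr)^{L/2}\le(\zeta/e)^L,
\]
so (d) fails with probability at most $1/M$. A union bound over $r$ completes the proof.\qed

\end{document}
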